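# The Kato problem for non-uniformly elliptic and parabolic operators of higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-sided square root estimates for elliptic and parabolic systems of any order whose complex coefficients may be unbounded, degenerate and non-sectorial. No doubling or Muckenhoupt condition is imposed. The estimates lose a fixed power of a pointwise $A_2$ characteristic. In particular, we solve the Kato problem, with an unavoidable loss of integrability, when the upper and lower ellipticity bounds satisfy only an $L^q$ condition.

## 1. Introduction

Let $m\ge1$ and consider the operators

$$
\mathcal H=\partial_t+(-1)^m w^{-1}\operatorname{div}^m(A\nabla^m),\qquad \operatorname{div}^mJ=\sum_{|\alpha|=m}\partial^\alpha J_\alpha, \tag{1.1}
$$

on $L^2_w=L^2(\mathbb R^{n+1},w(x)\,dx\,dt;\mathbb C^N)$. The complex matrix $A(t,x)$ is measurable and acts on $\nabla^mu=(\partial^\alpha u)_{|\alpha|=m}\in\mathbb C^M$. Its ellipticity is measured by two positive, locally integrable functions $\mu(t,x)$ and $\sigma(t,x)$:

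$$
|\xi|^2\le \sigma\operatorname{Re}A\xi\cdot\bar\xi,\qquad |A\xi|^2\le\mu\operatorname{Re}A\xi\cdot\bar\xi,\qquad \sigma^{-1}\le w\le\mu . \tag{1.2}
$$

We write $\mathbb Du=(\nabla^mu,D_t^{1/2}u)$. The *elliptic case* is treated at the same time. It is obtained by deleting the variable $t$, and every term containing a time derivative, from the statements and proofs.

Call $A$ *regular* if, for some finite $C$,

- $|\operatorname{Im}A\xi\cdot\bar\xi|\le C\operatorname{Re}A\xi\cdot\bar\xi$ in the elliptic case;
- $|A|\le Cw$ and $\operatorname{Re}A\ge w/C$ in the parabolic case.

This constant never enters our estimates. For regular $A$, the *realization* of $\mathcal H$ is the usual form operator. For other $A$, a realization is any strong resolvent limit of a subsequence of the operators with regular coefficients

$$
A_j=A\,1_{\{\mu\sigma\le j\}}+wI\,1_{\{\mu\sigma>j\}}. \tag{1.3}
$$

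This is in the spirit of Zhikov's approximation solutions [24]. We do not assert uniqueness. Our results hold for every realization.

**Theorem 1.1.** *Let $w=1$ and let (1.2) hold with $\mu=\sigma=K\in L^\infty+L^q$. Assume $q>\max(40,n)$ in the elliptic case and $q>\max(40,3(n+2m))$ in the parabolic case. Put $1/p=1/2-20/q$. Then realizations of $\mathcal H$ exist and are maximal accretive. Every $u\in L^2$ with $\mathbb Du\in L^2\cap L^p$ belongs to $\mathcal D(\sqrt{\mathcal H})$, and for all $u\in\mathcal D(\sqrt{\mathcal H})$,*

$$
C^{-1}\|\mathbb Du\|_{L^2+L^{p'}}\le\|\sqrt{\mathcal H}u\|_{L^2}\le C\|\mathbb Du\|_{L^2\cap L^p}.
$$

*The constant depends only on $n,m,N,q$ and $\|K\|_{L^\infty+L^q}$.*

The loss $20/q$ has the right order. For elliptic $A=(1+|x|^{-\beta})I$ with $\beta<n/q$, testing on concentrated bump functions shows that $20$ cannot be replaced by a number below $1/2$.

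Theorem 1.1 follows from an inequality for general weights. A parabolic cube of size $\ell(\Delta)=\ell$ is a set $\Delta=I\times Q$, where $Q$ has side $\ell$ and $|I|=\ell^{2m}$. Let $(f)_\Delta$ be the Lebesgue average. Fix $0<s<2$ in the elliptic case and $0<s<2/3$ in the parabolic case, and define

$$
\kappa(z)=\sup_{\Delta\ni z}\ \sup_{\Delta'\subset\Delta}\Big(\frac{\ell(\Delta')}{\ell(\Delta)}\Big)^{s}(\mu)_{\Delta'}(\sigma)_{\Delta'}.
$$

Let $d=n+2m$ ($d=n$ in the elliptic case), and let $\mathcal M$ be the maximal operator over these cubes. Hölder's inequality gives

$$
\kappa\le(\mathcal M\mu^a)^{1/a}(\mathcal M\sigma^b)^{1/b}\qquad\text{if } a,b\ge1,\quad \tfrac1a+\tfrac1b\le\tfrac sd. \tag{1.4}
$$

From now on $\|\cdot\|$ is the norm of $L^2_w$, and $\mathbf E\supset C_0^\infty$ is the energy space of Section 2.3.

**Theorem 1.2.** *Assume (1.2) and $\kappa\not\equiv\infty$. Then realizations of $\mathcal H$ exist and are maximal accretive. Each satisfies the following, with constants depending only on $n,m,N,s$.*

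*(i) If $u\in\mathbf E$ and $\kappa^{10}\mathbb Du\in L^2_w$, then $u\in\mathcal D(\sqrt{\mathcal H})$ and $\|\sqrt{\mathcal H}u\|\lesssim\|\kappa^{10}\mathbb Du\|$.*

*(ii) If $\kappa^{18}w^{-1}\in L^1_{loc}$, then every $u\in\mathcal D(\sqrt{\mathcal H})$ has $\mathbb Du\in L^1_{loc}$ and $\|\kappa^{-9}\mathbb Du\|\lesssim\|\sqrt{\mathcal H}u\|$.*

Kato's interest in hyperbolic equations led him also to ask whether square roots of self-adjoint operators depend smoothly on a parameter; see [18]. For this question the loss is only logarithmic.

**Theorem 1.3.** *In the elliptic case, let $W,B$ be Hermitian with $\sigma^{-1}\le W\le\mu$ and $-W\le B\le W$. Assume $\sigma^{-1}\le w\le\mu$ and $\kappa\not\equiv\infty$. Let $\mathcal L_z$ have coefficients $W+zB$. For $u\in\mathbf E$,*

$$
\|\sqrt{\mathcal L_z}u\|\lesssim_\vartheta\|\kappa^{C_0\vartheta}W^{1/2}\nabla^mu\|_{L^2(dx)}\qquad(|z|\le\vartheta,\ 0<\vartheta\le\tfrac12), \tag{1.5}
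$$

*where $C_0$ is absolute and finiteness of the right side implies $u\in\mathcal D(\sqrt{\mathcal L_z})$. For real $z,z'\in[-\frac14,\frac14]$ and $\varepsilon>0$,*

$$
\|\sqrt{\mathcal L_z}u-\sqrt{\mathcal L_{z'}}u\|\lesssim_\varepsilon|z-z'|\,\|(\log e\kappa)^{1+\varepsilon}W^{1/2}\nabla^mu\|_{L^2(dx)}. \tag{1.6}
$$

Suppose $\mu\in L^\infty+L^a$ and $\sigma\in L^\infty+L^b$ with $a,b>1$ and $1/a+1/b<2/n$, which is Trudinger's condition [21]. Then (1.4), with suitable $s$, makes both right sides finite for all $u\in C_0^\infty$, provided $\vartheta$ is small.

The square root problem originates in [17]. It was solved for uniformly elliptic operators in [5], and for higher order systems in [6]. The parabolic problem was solved in [20, 4]. Degeneracy governed by one $A_2$ weight was treated in [12, 7] for elliptic operators, in [2] for parabolic operators, and by Zhang [22] for both classes in every order. Estimates in other weighted spaces appear in [11, 23]. Antisymmetric parts in BMO are allowed in [14, 3], and [9] treats anisotropic degeneracies through a change of Riemannian metric.

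These results assume a bound that is uniform over balls, such as an $L^\infty$, $A_2$ or BMO bound. Local regularity theory, by contrast, has long been available under integrability conditions alone [21, 8, 1]. To our knowledge, no square root theorem was known under such conditions, even for $m=1$.

Our starting point is [22], whose two main theorems correspond to bounded $\kappa$ in Theorem 1.2; see Remark 2.2. For elliptic operators with $n\ge40$, the hypothesis of Theorem 1.1 is exactly Trudinger's condition with $a=b$. We do not know whether the extra requirement $q>40$ can be removed in low dimensions, and we have not optimized the powers of $\kappa$.

The proof uses no off-diagonal estimates for resolvents. We bound the Riesz transform on the set $\{\kappa\le\Lambda\}$ by a power of $\Lambda$. Section 3 reduces this to a quadratic estimate. Section 4 approximates functions by polynomials on cubes near that set, in the manner of Dorronsoro [13]. Section 5 approximates polynomials by local solutions. This is a local $Tb$ argument as in [5], but a Bellman recursion (compare [19]) replaces the stopping time and keeps the exponents independent of $n$ and $m$. Section 6 glues the local solutions together, and Section 7 completes the proofs. The discounting of small cubes in the definition of $\kappa$ is borrowed from coarse-grained ellipticity; see [1]. Standard results are stated in the Appendix.

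## 2. Preliminaries

**2.1. Notation.** Implicit constants depend only on $n,m,N,s$. The inner product of $L^2_w$ is $\langle\cdot,\cdot\rangle$. For a weight $\nu$, we write $\|\cdot\|_\nu$ and $\|\cdot\|_{\nu,E}$ for the $L^2(\nu)$ norms on the whole space and on $E$. We also put $\nu(E)=\int_E\nu$ and $(g)_{E,\nu}=\nu(E)^{-1}\int_Eg\nu$.

The open box $cR$ is concentric with the cube $R$ and has all sides multiplied by $c$. Distances are measured by $\max(|x-x'|_\infty,|t-t'|^{1/2m})$.

Let $\mathscr D$ be the dyadic parabolic cubes, and let $\mathscr D_k(cR)$ consist of those in $cR$ of size $2^{-k}\ell(R)$. The letters $\ell,r,T$ denote powers of two. By the one-third trick, there are finitely many shifted dyadic grids such that each $R\in\mathscr D$ has a cube $\tilde R$ in one of them with

$$
11R\subset\tilde R,\qquad \ell(\tilde R)=64\ell(R).
$$

At each scale $\ell$, fix a partition of unity $\eta_R\in C_0^\infty(3R)$ with the *natural bounds* $|\partial_t^i\nabla^j\eta_R|\le C_{ij}\ell^{-2mi-j}$. Finally, set

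$$
[h]_{c\Delta}^2=\sum_{j<m}\ell(\Delta)^{2(j-m)}\|\nabla^jh\|^2_{\mu,c\Delta}.
$$

**2.2. Weights.** Lebesgue differentiation gives $1\le\mu\sigma\le\kappa$ almost everywhere. Hence $\mu\le\kappa w$ and $w\sigma\le\kappa$.

Fix $\Lambda\ge1$ and a nonempty bounded measurable set $G\subset\{\kappa\le\Lambda\}$. Put

$$
\rho(R)=1+\frac{\operatorname{dist}(R,G)}{\ell(R)},\qquad \mathscr G=\{\Delta\in\mathscr D:7\Delta\cap G\ne\emptyset\}.
$$

Let $\mathscr G_\ell$ be the finite set of cubes in $\mathscr G$ of size $\ell$. For fixed $c$, some cube of size comparable to $\rho(R)\ell(R)$ contains $cR$ and meets $G$. Therefore

$$
(\mu)_{cR}(\sigma)_{cR}\lesssim_c a_R:=\Lambda\rho(R)^s,\qquad \rho(S)\lesssim\frac{\ell(R)}{\ell(S)}\rho(R)\quad(S\subset\tilde R). \tag{2.1}
$$

Define

$$
\beta_V(R)=\sup_\psi\Big|\int(V-(V)_{\tilde R})\psi\Big|,
$$

where $\psi$ is supported in $\tilde R$ and $|\psi|+\ell(R)|\nabla\psi|+\ell(R)^{2m}|\partial_t\psi|\le|R|^{-1}$.

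**Lemma 2.1.** *For $\gamma>s$,*

$$
\sum_{R\in\mathscr D}\rho(R)^{-\gamma}\mu(\tilde R)\beta_V(R)^2\lesssim_\gamma\Lambda^3\|V\|^2_{1/\sigma}.
$$

*The same holds with $\mu$ and $\sigma$ interchanged.*

*Proof.* For a cube $S$ in one of the grids, let $o_V(S)=\max|(V)_{S'}-(V)_S|$ over its children $S'$. Put $D(S)=|S|o_V(S)^2/(\sigma)_S$. Expanding $V$ in martingale differences gives

$$
\beta_V(R)\lesssim\sum_{S\subset\tilde R}\frac{\ell(S)}{\ell(R)}\frac{|S|}{|R|}o_V(S).
$$

By Cauchy–Schwarz,

$$
\mu(\tilde R)\beta_V(R)^2\lesssim a_R\sum_{S\subset\tilde R}\frac{\ell(S)}{\ell(R)}D(S).
$$

Put $\epsilon=\min(\gamma-s,1/2)$. By (2.1), it suffices to prove in each grid that

$$
\sum_S\rho(S)^{-\epsilon}D(S)\lesssim\Lambda^2\|V\|_{1/\sigma}^2. \tag{2.2}
$$

We always have $D(S)\lesssim\|V\|^2_{1/\sigma,S}$. If $\rho(S)\ge2$ and $z\in S$, then $\rho(S)\approx\operatorname{dist}(z,G)/\ell(S)$. These cubes are therefore handled by a geometric series.

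Let $\mathscr N=\{S:\rho(S)<2\}$, and write $V=\sigma g$. Then

$$
D(S)\lesssim\sum_{S'}\sigma(S')|(g)_{S',\sigma}-(g)_{S,\sigma}|^2+c_S(\sigma)_S|(g)_{S,\sigma}|^2,\qquad c_S=|S|\frac{o_\sigma(S)^2}{(\sigma)_S^2}.
$$

By orthogonality, the first terms sum to at most $\|g\|_\sigma^2=\|V\|^2_{1/\sigma}$. For the second terms we prove a local form of Buckley's summation condition [10].

Since $(x-1)^2\lesssim x-1-\log x$ on $(0,2^d]$,

$$
c_S\lesssim\sum_{S'}|S'|\log\frac{(\sigma)_S}{(\sigma)_{S'}}.
$$

Telescoping and Jensen's inequality give, for $S_0\in\mathscr N$,

$$
\sum_{S\subset S_0}c_S\lesssim|S_0|\log\big((\sigma)_{S_0}(\mu)_{S_0}\big)\lesssim\Lambda|S_0|.
$$

Ancestors of cubes in $\mathscr N$ belong to $\mathscr N$. Thus $(c_S)_{S\in\mathscr N}$ is a Carleson sequence for Lebesgue measure, with constant $C\Lambda$. On $\mathscr N$ we also have $(\sigma)_S\lesssim\Lambda/(\mu)_S\le\Lambda(\sigma^{1/2})_S^2$. Applying Lemma 8.1 to $\sigma^{1/2}1_{S_0}$ yields

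$$
\sum_{S\in\mathscr N,\,S\subset S_0}c_S(\sigma)_S\lesssim\Lambda^2\sigma(S_0).
$$

A second application of Lemma 8.1, now with the weight $\sigma$, proves (2.2). We used only (2.1) and $\mu\sigma\ge1$, which are symmetric in $\mu$ and $\sigma$. ∎

**2.3. Energy spaces.** For regular $A$, put

$$
\mathcal E(u)=\operatorname{Re}\int A\nabla^mu\cdot\overline{\nabla^mu}.
$$

Let $\mathbf E\subset L^2_w$ be the completion of $C_0^\infty$ under the norm $(\|u\|^2+\mathcal E(u)+\|D_t^{1/2}u\|^2)^{1/2}$. Here $D_t^{1/2}$ has symbol $|\tau|^{1/2}$. For non-regular $A$, we let $\mathbf E$ be the common energy space of the $A_j$.

The second condition in (1.2) says that $\operatorname{Re}A^{-1}\ge\mu^{-1}$, so it also holds for $A^*$. Consequently, for regular $A$ and $u\in\mathbf E$,

$$
|A|\le\mu,\qquad \max\big(\|\nabla^mu\|^2_{1/\sigma},\ \|A\nabla^mu\|^2_{1/\mu},\ \|A^*\nabla^mu\|^2_{1/\mu}\big)\le\mathcal E(u). \tag{2.3}
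$$

**Remark 2.2.** When $|A|\le Cw$ and $\mathcal E(u)\ge c\|\nabla^mu\|^2$, our proof uses (1.2) only through (2.3). That estimate holds with $\mu=C'w$ and $\sigma=C'/w$. The Gårding condition of [22] is thus covered, and $\kappa$ is bounded if $w\in A_2$.

## 3. The operator and the central estimate

In Sections 3–6, $A$ is regular.

**3.1. Maximal accretivity.** Let $H_t$ have symbol $i\operatorname{sgn}\tau$. Define $\mathcal H:\mathbf E\to\mathbf E^*$ by the form

$$
\mathfrak b(u,v)=\int A\nabla^mu\cdot\overline{\nabla^mv}+\langle H_tD_t^{1/2}u,D_t^{1/2}v\rangle .
$$

Then $\operatorname{Re}\mathfrak b(u,u)=\mathcal E(u)$. For a spatial cube $Q$, let $\mathbf E_Q$ be the closure of $C_0^\infty(\mathbb R\times Q)$ in $\mathbf E$.

**Lemma 3.1.** *For $\delta>0$, the form $\delta\langle\cdot,\cdot\rangle+\mathfrak b$ induces isomorphisms $\mathbf E\to\mathbf E^*$ and $\mathbf E_Q\to\mathbf E_Q^*$. The part of $\mathcal H$ in $L^2_w$ is maximal accretive. If $v\in L^2_w$ and $u=(1+\tau\mathcal H)^{-1}v$, then $\mathcal E(u)+\|D_t^{1/2}u\|^2\to0$ as $\tau\to\infty$. The same statements hold for $\mathcal H^*$.*

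*Proof.* The elliptic case follows from the Lax–Milgram lemma. In the parabolic case we use Kaplan's device [16]. The operator $H_t$ is skew-adjoint on $L^2_w$, commutes with $\mathbb D$, and preserves $\mathbf E$ and $\mathbf E_Q$. For small $\epsilon>0$ and $u'=(1+\epsilon H_t)u$,

$$
\operatorname{Re}\big(\delta\langle u,u'\rangle+\mathfrak b(u,u')\big)\ge\delta\|u\|^2+c_A\|\mathbb Du\|^2,
$$

where $\epsilon$ and $c_A>0$ do not depend on $\delta$. Since $1+\epsilon H_t$ is invertible, Lax–Milgram gives all the assertions. The adjoint is of the same type after reversing time. ∎

**3.2. Reduction to a quadratic estimate.** Let $\mathsf D$ be either $D_t^{1/2}$ or $H_tD_t^{1/2}$. Take $F,f$ vanishing outside $G$, with $\|F\|^2+\|f\|^2=1$, and put

$$
\Phi(v)=\langle F,\nabla^mv\rangle+\langle f,\mathsf Dv\rangle,\qquad \theta(\lambda)=\sup_{\|v\|\le1}\lambda^m\big|\Phi\big((1+\lambda^{2m}\mathcal H^*)^{-1}v\big)\big|.
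$$

Since $w\sigma\le\Lambda$ almost everywhere on $G$,

$$
|\langle F,\nabla^mv\rangle|\le\Lambda^{1/2}\mathcal E(v)^{1/2}. \tag{3.1}
$$

In particular $\Phi\in\mathbf E^*$. Sections 4–6 prove the central estimate

$$
\int_0^\infty\theta(\lambda)^2\,\frac{d\lambda}\lambda\lesssim\Lambda^{17}. \tag{3.2}
$$

We first show that it implies Theorem 1.2 for regular $A$.

Let $v\in\mathcal D(\mathcal H^*)$ and $\mathcal R_\tau=(1+\tau\mathcal H^*)^{-1}$. The function $\Phi(\mathcal R_\tau v)$ tends to $\Phi(v)$ as $\tau\to0$, and to zero as $\tau\to\infty$. Hence

$$
\Phi(v)=\int_0^\infty\Phi(\mathcal R_\tau\mathcal H^*\mathcal R_\tau v)\,d\tau .
$$

Substitute $\tau=\lambda^{2m}$. By (3.2) and Lemma 8.2,

$$
|\Phi(v)|\lesssim\int_0^\infty\theta(\lambda)\|\lambda^m\mathcal H^*\mathcal R_{\lambda^{2m}}v\|\frac{d\lambda}{\lambda}\lesssim\Lambda^{17/2}\|\sqrt{\mathcal H^*}v\|.
$$

Taking the supremum over $F,f$ and $G$ gives

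$$
\|1_{\{\kappa\le\Lambda\}}(\nabla^mv,\mathsf Dv)\|\lesssim\Lambda^{17/2}\|\sqrt{\mathcal H^*}v\|. \tag{3.3}
$$

Summing over dyadic $\Lambda$, we obtain

$$
\|\kappa^{-9}(\nabla^mv,\mathsf Dv)\|\lesssim\|\sqrt{\mathcal H^*}v\|\qquad(v\in\mathcal D(\mathcal H^*)). \tag{3.4}
$$

The same holds for $\mathcal H$. Under the hypothesis of (ii), $L^2(\kappa^{-18}w)$ embeds in $L^1_{loc}$. Since $\mathcal D(\mathcal H)$ is a core for $\sqrt{\mathcal H}$, assertion (ii) follows.

For (i), use $|A|\le\kappa w$ and (3.4) with $\mathsf D=H_tD_t^{1/2}$:

$$
|\langle u,\mathcal H^*v\rangle|=|\mathfrak b(u,v)|\lesssim\|\kappa^{10}\mathbb Du\|\,\|\sqrt{\mathcal H^*}v\|.
$$

Given $y\in\mathcal D(\sqrt{\mathcal H^*})$, take $v=(\epsilon+\sqrt{\mathcal H^*})^{-1}y$ and let $\epsilon\to0$. We find $|\langle u,\sqrt{\mathcal H^*}y\rangle|\lesssim\|\kappa^{10}\mathbb Du\|\,\|y\|$, which is (i).

## 4. Proof of (3.2): Part I

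**4.1. Approximation by polynomials.** Fix $\gamma\in(3s,2)$ in the parabolic case and $\gamma\in(s,2)$ in the elliptic case.

**Proposition 4.1.** *Let $u\in L^2_w$ and $V=\nabla^mu$. Suppose that, in an open set $U$ and for every $\ell\le T$,*

$$
w\,\partial_tu=\operatorname{div}^mJ+w(k_\ell+\partial_tg_\ell), \tag{4.1}
$$

*and that*

$$
X^2:=\|V\|^2_{1/\sigma}+\|J\|^2_{1/\mu}+\sum_{\ell\le T}\big(\ell^{2m}\|k_\ell\|^2+\ell^{-2m}\|g_\ell\|^2\big)<\infty .
$$

*For the cubes $\Delta\in\mathscr G$ with $\ell(\Delta)\le T$ and $7\Delta\subset U$, there are polynomials $P_\Delta(x)$ with $\nabla^mP_\Delta=(V)_{\tilde\Delta}$ such that*

$$
\sum_\Delta[u-P_\Delta]^2_{5\Delta}\lesssim\Lambda^5X^2. \tag{4.2}
$$

*If $U$ is the whole space, then also*

$$
\sum_{\Delta\in\mathscr G_T}[u]^2_{5\Delta}\lesssim\Lambda^5X^2+\Lambda T^{-2m}\|u\|^2. \tag{4.3}
$$

*In the elliptic case no equation is required, and $X=\|V\|_{1/\sigma}$.*

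*Proof.* For $R\in\mathscr D$ of size $\ell\le T$ with $3R\subset U$, put

$$
b(R)=\sup_\psi\Big(\ell\Big|\int u\,\nabla^{m+1}\psi\Big|+\ell^m\Big|\int u\,\partial_t\psi\Big|\Big).
$$

The supremum is over real $\psi\in C_0^\infty(3R)$ with $|\partial_t^i\nabla^j\psi|\le|R|^{-1}\ell^{-2mi-j}$ for $i,j\le2$.

**Step 1: A square function bound.** We claim that

$$
\sum_R\rho(R)^{-\gamma}\mu(\tilde R)b(R)^2\lesssim\Lambda^5X^2. \tag{4.4}
$$

The spatial part of $b(R)$ is at most $C\beta_V(R)$. Thus Lemma 2.1 settles the elliptic case.

For the time derivative, write $R=I\times Q$. Take $0\le\chi\in C_0^\infty(3Q)$ with natural bounds and $\chi=1$ on $Q$. For each $t$, let $\pi_t$ be the polynomial of degree at most $m$ for which $\psi(t,\cdot)-w\chi\pi_t$ annihilates all polynomials of degree at most $m$. Equivalence of norms on polynomials gives

$$
\|\pi_t\|^2_{L^\infty(3Q)}\lesssim(|\pi_t|)_Q^2\le(w^{-1})_Q(w\pi_t^2)_Q\lesssim(\sigma)_R\|\psi(t,\cdot)\|_\infty\|\pi_t\|_{L^\infty(3Q)}.
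$$

The construction is linear and commutes with $\partial_t$. So $\psi'=\chi\pi_t$ satisfies

$$
|\partial_t^i\nabla^j\psi'|\lesssim(\sigma)_R|R|^{-1}\ell^{-2mi-j}\qquad(i\le2,\ j\le m+1).
$$

Put $e_\ell=\ell^m|k_\ell|+\ell^{-m}|g_\ell|$. Testing (4.1) with $\psi'$ gives

$$
\ell^m\Big|\int uw\,\partial_t\psi'\Big|\lesssim(\sigma)_R\big(\beta_J(R)+(we_\ell)_{3R}\big).
$$

It remains to estimate $\ell^{-m}\int u\zeta$, where $\zeta=\ell^{2m}\partial_t(\psi-w\psi')$. On each time slice, $\zeta$ has vanishing moments up to order $m$. Moreover,

$$
|\zeta|+\ell^{2m}|\partial_t\zeta|\lesssim\omega/|R|,\qquad \omega=1+(\sigma)_Rw.
$$

Choose $\varphi\in C_0^\infty((-1,1)^n)$ with integral one and vanishing moments of orders $1,\dots,m$. Let $\mathcal P_r^x$ be convolution with $r^{-n}\varphi(\cdot/r)$. There are $\varphi_\alpha\in C_0^\infty((-1,1)^n)$ such that

$$
(\mathcal P^x_{r/2}-\mathcal P^x_r)u=r^{m+1}\sum_{|\alpha|=m+1}r^{-n}\varphi_\alpha(\cdot/r)*\partial^\alpha u. \tag{4.5}
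$$

On a dyadic cube $R'$ of size $r$, the $L^1(w)$ norm of (4.5) is at most $Cr^mw(R')(|V|)_{3R'}$. By Cauchy–Schwarz and (2.1), its $L^1(w)$ norm on $3R$ is $O(r^{m-s/2})$ as $r\to0$. We may therefore pair $\zeta$ term by term with

$$
u=\mathcal P^x_\ell u+\sum_{r\le\ell}(\mathcal P^x_{r/2}-\mathcal P^x_r)u.
$$

In the term $r=2^{-k}\ell$, move the convolution onto $\zeta$, insert the partition $\eta_{R'}$ at scale $r$, and integrate by parts once in space. This pairs $V$ with functions of mean zero and gives the bound

$$
Cr^m\,\Sigma_k(R),\qquad \Sigma_k(R):=\sum_{R'\in\mathscr D_k(7R)}\frac{\omega(5R')}{|R|}\beta_V(R').
$$

The term $\mathcal P^x_\ell u$ obeys the same bound with $k=0$. Indeed, Taylor's formula writes $\zeta=\ell^{m+1}\sum_{|\alpha|=m+1}\partial^\alpha\zeta_\alpha$. Here $\zeta_\alpha(t)$ are measures on $3Q$, linear in $\zeta(t)$, of mass at most $C\|\zeta(t)\|_1$. We have proved

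$$
b(R)\lesssim(\sigma)_R\big(\beta_J(R)+(we_\ell)_{3R}\big)+\sum_{k\ge0}2^{-km}\Sigma_k(R). \tag{4.6}
$$

By (2.1),

$$
\mu(\tilde R)(\sigma)_R^2\lesssim a_R\,\sigma(\tilde R),\qquad \mu(\tilde R)(\sigma)_R^2(we_\ell)_{3R}^2\lesssim a_R^2\|e_\ell\|^2_{w,3R}.
$$

Since $\gamma>2s$, Lemma 2.1 shows that the first two terms in (4.6) contribute at most $C\Lambda^4X^2$ to (4.4).

Next, $w\le\mu$ and $|E|^2\le\mu(E)\sigma(E)$ imply

$$
\sum_{R'\in\mathscr D_k(7R)}\frac{\omega(5R')^2}{\mu(5R')}\lesssim\sigma(\tilde R)+(\sigma)_R^2\mu(\tilde R)\lesssim a_R\,\sigma(\tilde R).
$$

By Cauchy–Schwarz,

$$
\mu(\tilde R)\Sigma_k(R)^2\lesssim a_R^2\sum_{R'\in\mathscr D_k(7R)}\mu(\tilde R')\beta_V(R')^2.
$$

Now $\rho(R)^{2s-\gamma}\lesssim2^{k(\gamma-2s)}\rho(R')^{2s-\gamma}$, and $\gamma-2s>s$. Lemma 2.1 gives

$$
\sum_R\rho(R)^{-\gamma}\mu(\tilde R)\Sigma_k(R)^2\lesssim2^{k(\gamma-2s)}\Lambda^5X^2.
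$$

As $\gamma<2m$, Minkowski's inequality proves (4.4).

**Step 2: Summation over small scales.** Let $\mathcal P_r=\mathcal P_r^x\mathcal P_r^t$, where $\mathcal P_r^t$ is a standard mollification over time intervals of radius $r^{2m}$. The difference $\mathcal P^t_{r/2}-\mathcal P^t_r$ is $r^{2m}\partial_t$ composed with a smooth convolution at that scale. Together with (4.5), this yields

$$
|\nabla^j(\mathcal P_{r/2}-\mathcal P_r)u|\lesssim r^{m-j}b(R)\quad\text{on }R,\qquad r=\ell(R),\ j<m. \tag{4.7}
$$

For $\ell=\ell(\Delta)$ it follows that

$$
[u-\mathcal P_\ell u]_{5\Delta}\lesssim\sum_{k\ge0}2^{-k}\Big(\sum_{R\in\mathscr D_k(5\Delta)}\mu(\tilde R)b(R)^2\Big)^{1/2}.
$$

Here $\rho(R)\lesssim2^k$, because $\Delta\in\mathscr G$. Since $\gamma<2$, (4.4) implies

$$
\sum_\Delta[u-\mathcal P_{\ell(\Delta)}u]^2_{5\Delta}\lesssim\Lambda^5X^2. \tag{4.8}
$$

Also $[\mathcal P_\ell u]^2_{5\Delta}\lesssim\ell^{-2m}\mu(5\Delta)(|u|)^2_{7\Delta}\lesssim\Lambda\ell^{-2m}\|u\|^2_{w,7\Delta}$. This proves (4.3).

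Take the spatial Taylor polynomial of degree $m$ of $\mathcal P_\ell u$ at the center of $\Delta$. Its $m$-th gradient differs from $(V)_{\tilde\Delta}$ by at most $C\beta_V(\Delta)$. Correct its top order part by this amount to obtain $P_\Delta$. Taylor's formula gives

$$
[\mathcal P_\ell u-P_\Delta]^2_{5\Delta}\lesssim\mu(5\Delta)\Big(\beta_V(\Delta)^2+\sum_{R\in\mathscr D_0(5\Delta)}b(R)^2\Big).
$$

In this sum $5\Delta\subset\tilde R$. So (4.2) follows from Lemma 2.1, (4.4) and (4.8). ∎

**4.2. Cutoffs and an energy inequality.** Multiplication by $\eta\in C_0^\infty$ is bounded on $\mathbf E$. In the elliptic case, (4.3) with large $T$ controls the lower order terms in Leibniz's rule. In the parabolic case, apply the elliptic form of (4.3) on each time slice with the weights $w,w^{-1}$, and use that $\eta$ multiplies $H^{1/2}(\mathbb R)$. Thus the product rules below extend from $C_0^\infty$ to $\mathbf E$ by density.

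**Lemma 4.2.** *Let $\Delta$ be a parabolic cube and $\eta=\eta_0^m$. Assume that $0\le\eta_0\le1$ has natural bounds and is constant outside a compact subset of $3\Delta$. Then, for $h\in\mathbf E$,*

$$
\|\eta A\nabla^mh\|^2_{1/\mu}\le4\operatorname{Re}\mathfrak b(h,\eta^2h)+C[h]^2_{3\Delta}.
$$

*Proof.* Put $Z=\|\eta A\nabla^mh\|_{1/\mu}$ and $[h]=[h]_{3\Delta}$. Leibniz's rule gives $\|[\nabla^m,\eta]h\|_\mu\lesssim[h]$. It also shows that $[\nabla^m,\eta^2]h$ is $\eta$ times a function with the same bound. The time part of $\operatorname{Re}\mathfrak b(h,\eta^2h)$ equals $-\int\eta\,\partial_t\eta\,|h|^2w$. Hence (2.3) yields

$$
Z\le\mathcal E(\eta h)^{1/2}+C[h],\qquad \mathcal E(\eta h)\le\operatorname{Re}\mathfrak b(h,\eta^2h)+C[h]\big(Z+\mathcal E(\eta h)^{1/2}+[h]\big).
$$

Young's inequality finishes the proof. ∎

## 5. Proof of (3.2): Part II

**5.1. A local $Tb$ lemma.** For a Hermitian matrix $\Gamma$, write $\Gamma(\xi)=\Gamma\xi\cdot\bar\xi$.

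**Lemma 5.1.** *Let $\Gamma_R\ge0$ be $M\times M$ matrices indexed by a dyadic grid. Suppose that, for every cube $S$ of the grid and every $\xi\in\mathbb C^M$, there is $g$ with $(g)_{S,\sigma}=\xi$ and*

$$
\|g\|^2_{\sigma,S}+\sum_{R\subset S}\Gamma_R\big((g)_{R,\sigma}\big)\le B\,\sigma(S)|\xi|^2. \tag{5.1}
$$

*Then $\sum_{R\subset S}\operatorname{tr}\Gamma_R\le MB^2\sigma(S)$ for every $S$.*

*Proof.* The infimum of the left side of (5.1) over all $g$ with average $\xi$ is a Hermitian form in $\xi$. Denote it by $\sigma(S)\mathsf Q_S(\xi)$. Then $I\le\mathsf Q_S\le BI$.

For the children $S'$ of $S$, put $p_{S'}=\sigma(S')/\sigma(S)$. Minimizing first on each child gives

$$
\mathsf Q_S(\xi)=\frac{\Gamma_S(\xi)}{\sigma(S)}+\min\Big\{\sum p_{S'}\mathsf Q_{S'}(\xi_{S'}):\ \sum p_{S'}\xi_{S'}=\xi\Big\}.
$$

The last form has matrix $(\sum p_{S'}\mathsf Q_{S'}^{-1})^{-1}$. Therefore

$$
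\sum p_{S'}\mathsf Q_{S'}^{-1}=\Big(\mathsf Q_S-\frac{\Gamma_S}{\sigma(S)}\Big)^{-1}\ge\mathsf Q_S^{-1}+\frac{\mathsf Q_S^{-1}\Gamma_S\mathsf Q_S^{-1}}{\sigma(S)}.
$$

Taking traces,

$$
B^{-2}\operatorname{tr}\Gamma_S\le\sum\sigma(S')\operatorname{tr}\mathsf Q_{S'}^{-1}-\sigma(S)\operatorname{tr}\mathsf Q_S^{-1}.
$$

This telescopes, and every trace on the right lies in $[0,M]$. ∎

**5.2. Approximation by local solutions.** For $\Delta\in\mathscr D$ and $[u]_{5\Delta}<\infty$, define

$$
\alpha_\Delta(u)^2=\inf_h\big([u-h]^2_{5\Delta}+\ell(\Delta)^{2m}\|\mathcal Hh\|^2_{w,5\Delta}\big).
$$

The infimum is over $h\in\mathbf E$ such that $\mathcal Hh$, tested on $C_0^\infty(5\Delta)$, is an $L^2_w$ function. As a distance to a linear subspace, $\alpha_\Delta$ is a Hilbertian seminorm. It is at most $[\,\cdot\,]_{5\Delta}$. It vanishes on spatial polynomials of degree less than $m$, as one sees by cutting them off outside $5\Delta$.

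**Proposition 5.2.** *Under the hypotheses of Proposition 4.1, with $U$ the whole space,*

$$
\sum_{\ell\le T}\sum_{\Delta\in\mathscr G_\ell}\alpha_\Delta(u)^2\lesssim\Lambda^7X^2.
$$

*Proof.* Let $p_\xi$ be a spatial polynomial with $\nabla^mp_\xi=\xi$. In each shifted grid, set

$$
\Gamma_R(\xi)=(\sigma)_R^2\sum_{\Delta\in\mathscr G,\ \tilde\Delta=R}\alpha_\Delta(p_\xi)^2.
$$

We claim that $\Lambda^{-5}\Gamma_R$ satisfies (5.1) with $B=C\Lambda$.

Fix $S=I\times Q$ of size $r$, and let $|\xi|=1$. If $S$ contains no cube $\tilde\Delta$ with $\Delta\in\mathscr G$, take $g=\xi$. Otherwise $\rho(S)\lesssim1$, so

$$
(\sigma)_S^2\,\mu(3S)\lesssim\Lambda\sigma(S). \tag{5.2}
$$

Choose $p_\xi$ homogeneous about the center of $Q$. Take $\chi\in C_0^\infty(3S)$ with natural bounds and $\chi=1$ on $S$. By Lemma 3.1 there is $\phi\in\mathbf E_Q$ such that $h=\chi p_\xi+\phi$ satisfies

$$
r^{-2m}\langle\phi,v\rangle+\mathfrak b(h,v)=0\qquad(v\in\mathbf E_Q).
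$$

Taking $v=\phi$ and using (2.3), we get

$$
r^{-2m}\|\phi\|^2+\mathcal E(\phi)\le|\mathfrak b(\chi p_\xi,\phi)|\lesssim\mu(3S)^{1/2}\big(r^{-m}\|\phi\|+\mathcal E(\phi)^{1/2}\big).
$$

Thus $r^{-2m}\|\phi\|^2+\mathcal E(h)\lesssim\mu(3S)$. Since $\phi\in\mathbf E_Q$, we have $\int_S\nabla^m\phi=0$, and so $(\nabla^mh)_S=\xi$.

In the interior of $S$ we have $\mathcal Hh=-r^{-2m}\phi$. Proposition 4.1 therefore applies there to $h$, with $T=r$, $J=\pm A\nabla^mh$, $k_\ell=-r^{-2m}\phi$, $g_\ell=0$ and $X^2\lesssim\mu(3S)$. Let $P^h_\Delta$ be the resulting polynomials. Using $h$ as a competitor gives

$$
\sum_{\Delta\in\mathscr G,\ \tilde\Delta\subset S}\alpha_\Delta(P^h_\Delta)^2\le\sum_\Delta\big([P^h_\Delta-h]^2_{5\Delta}+\ell(\Delta)^{2m}r^{-4m}\|\phi\|^2_{w,5\Delta}\big)\lesssim\Lambda^5\mu(3S).
$$

Put $g=(\sigma)_S\,\sigma^{-1}\nabla^mh$. Then $(\sigma)_R(g)_{R,\sigma}=(\sigma)_S(\nabla^mh)_R$, and in particular $(g)_{S,\sigma}=\xi$. By (5.2),

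$$
\|g\|^2_{\sigma,S}\lesssim\Lambda\sigma(S),\qquad\sum_{R\subset S}\Gamma_R\big((g)_{R,\sigma}\big)\lesssim\Lambda^6\sigma(S).
$$

This proves the claim.

Lemma 5.1 now gives $\sum_{R\subset S}\operatorname{tr}\Gamma_R\lesssim\Lambda^7\sigma(S)$. Let $P_\Delta$ be the polynomials associated with $u$. Summing Lemma 8.1 over the grids,

$$
\sum_\Delta\alpha_\Delta(P_\Delta)^2\le\sum_R\Gamma_R\big((V/\sigma)_{R,\sigma}\big)\lesssim\Lambda^7\|V\|^2_{1/\sigma}.
$$

Since $\alpha_\Delta(u)\le[u-P_\Delta]_{5\Delta}+\alpha_\Delta(P_\Delta)$, estimate (4.2) completes the proof. ∎

## 6. Proof of (3.2): Part III

**6.1. Solving the equation with datum $\Phi$.** We have $\mathsf D^*=\partial_t(\Omega*\cdot)$, where $\Omega(t)$ is a constant multiple of $|t|^{-1/2}$ or of $\operatorname{sgn}(t)|t|^{-1/2}$. Choose $\chi\in C_0^\infty(-1,1)$, equal to one near zero, with $\int\chi\Omega=0$. Define, with convolution in time,

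$$
g_\ell=\big(\chi(\cdot/\ell^{2m})\Omega\big)*f,\qquad k_\ell=\mathsf D^*f-\partial_tg_\ell .
$$

The corresponding Fourier multipliers are $\ell^m\mathfrak m_1(\ell^{2m}\tau)$ and $\ell^{-m}\mathfrak m_2(\ell^{2m}\tau)$, where

$$
|\mathfrak m_1(\tau)|+|\mathfrak m_2(\tau)|\lesssim\min(|\tau|^{1/2},|\tau|^{-1/2}).
$$

Since $w$ is independent of time, Plancherel's theorem gives

$$
\sum_\ell\big(\ell^{2m}\|k_\ell\|^2+\ell^{-2m}\|g_\ell\|^2\big)\lesssim1. \tag{6.1}
$$

If $\Delta\notin\mathscr G$ has size $\ell$, then $F$, $g_\ell$ and $g_{\ell/2}$ vanish on $5\Delta$.

Fix $T$ and solve $(T^{-2m}+\mathcal H)u=\Phi$ in $\mathbf E$. Put

$$
k'_\ell=k_\ell-T^{-2m}u,\qquad Y^2=\mathcal E(u)+T^{-2m}\|u\|^2=\operatorname{Re}\Phi(u).
$$

Equation (4.1) holds on the whole space with $J=(-1)^m(wF-A\nabla^mu)$ and with $k'_\ell$ in place of $k_\ell$. By (2.3) and (6.1), $X\lesssim1+Y$.

**Lemma 6.1.** *We have $X^2\lesssim\Lambda^5$.*

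*Proof.* Let $f_\ell=g_\ell-g_{\ell/2}$, so that $\partial_tf_\ell=k_{\ell/2}-k_\ell$. Dominated convergence in the Fourier variable gives $\langle k_\ell,u\rangle\to\langle f,\mathsf Du\rangle$ as $\ell\to0$. Both $w$ and the polynomials $P_\Delta$ are independent of time. Hence

$$
\langle f,\mathsf Du\rangle=\langle k_T,u\rangle+\sum_{\ell\le T}\sum_{\Delta\in\mathscr G_\ell}\langle\partial_t(\eta_\Delta f_\ell),u-P_\Delta\rangle.
$$

Each summand is bounded by

$$
C\big(\ell^m\|\partial_tf_\ell\|_{w,3\Delta}+\ell^{-m}\|f_\ell\|_{w,3\Delta}\big)[u-P_\Delta]_{5\Delta}.
$$

By (6.1) and (4.2), $|\langle f,\mathsf Du\rangle|\lesssim Y+\Lambda^{5/2}X$. Adding (3.1), we obtain $Y^2\lesssim\Lambda^{5/2}(1+Y)$. The lemma follows. ∎

**6.2. Gluing the local solutions.**

**Lemma 6.2.** *If $\ell\le T$ and $\ell/2<\lambda\le\ell$, then*

$$
\theta(\lambda)^2\lesssim\ell^{2m}\|k_\ell\|^2+\Lambda^5\Big(\ell^{2m}\|k'_\ell\|^2+\sum_{\Delta\in\mathscr G_\ell}\alpha_\Delta(u)^2\Big).
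$$

*Proof.* Let $\psi=(1+\lambda^{2m}\mathcal H^*)^{-1}v$ with $\|v\|\le1$. Accretivity gives

$$
\|\psi\|+\ell^m\mathcal E(\psi)^{1/2}+\ell^{2m}\|\mathcal H^*\psi\|\lesssim1. \tag{6.2}
$$

Apply (4.3) to $\psi$, with top scale $\ell$ and $J=\pm A^*\nabla^m\psi$. This yields

$$
\sum_{\Delta\in\mathscr G_\ell}\ell^{2m}[\psi]^2_{5\Delta}\lesssim\Lambda^5. \tag{6.3}
$$

All cubes in the rest of the proof have size $\ell$. For $\Delta\in\mathscr G_\ell$, take any competitor $h_\Delta$ for $\alpha_\Delta(u)$. For the other cubes put $h_\Delta=u$; then $\mathcal Hh_\Delta=k'_\ell$ in $5\Delta$. Set $\phi_\Delta=u-h_\Delta$ and

$$
\epsilon_\Delta=[\phi_\Delta]_{5\Delta}+\ell^m\|\mathcal Hh_\Delta\|_{w,5\Delta}+\ell^m\|k'_\ell\|_{w,5\Delta},\qquad E^2=\sum_\Delta\epsilon_\Delta^2.
$$

The functional $\mathcal Hu-k'_\ell=\Phi-k_\ell$ vanishes on $5\Delta$ when $\Delta\notin\mathscr G_\ell$. Consequently,

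$$
\Phi(\psi)=\langle k_\ell,\psi\rangle+\sum_{\Delta\in\mathscr G_\ell}\Big(\langle\mathcal Hh_\Delta-k'_\ell,\eta_\Delta\psi\rangle+\mathfrak b(\phi_\Delta,\eta_\Delta\psi)\Big). \tag{6.4}
$$

Omitting the index $\Delta$, the product rule gives

$$
\mathfrak b(\phi,\eta\psi)=\langle\eta\phi,\mathcal H^*\psi\rangle-\langle\phi\,\partial_t\eta,\psi\rangle-\int[\nabla^m,\eta]\phi\cdot\overline{A^*\nabla^m\psi}+\int A\nabla^m\phi\cdot\overline{[\nabla^m,\eta]\psi}.
$$

By (2.3), (6.2) and bounded overlap, the first three terms sum to at most $C\ell^{-m}E$. So do the terms $\langle\mathcal Hh_\Delta-k'_\ell,\eta_\Delta\psi\rangle$ in (6.4).

For the last term we use $\sum_\Delta[\nabla^m,\eta_\Delta]\psi=0$. Its sum over $\Delta$ equals

$$
\sum_{\Delta'}\ \sum_{\Delta\subset3\Delta'}\int_{\Delta'}A\nabla^m(\phi_\Delta-\phi_{\Delta'})\cdot\overline{[\nabla^m,\eta_\Delta]\psi}. \tag{6.5}
$$

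Here $\phi_\Delta-\phi_{\Delta'}=h_{\Delta'}-h_\Delta$ and $3\Delta'\subset5\Delta$. Lemma 4.2, with a cutoff equal to one on $\Delta'$ and supported in $3\Delta'$, gives

$$
\|A\nabla^m(\phi_\Delta-\phi_{\Delta'})\|_{1/\mu,\Delta'}\lesssim\epsilon_\Delta+\epsilon_{\Delta'}.
$$

A pair contributes to (6.5) only if one of its cubes, say $\Delta''$, belongs to $\mathscr G_\ell$. In that case $\|[\nabla^m,\eta_\Delta]\psi\|_{\mu,\Delta'}\lesssim[\psi]_{5\Delta''}$. By (6.3), the sum (6.5) is at most $C\ell^{-m}\Lambda^{5/2}E$.

We conclude that $\ell^m|\Phi(\psi)|\lesssim\ell^m\|k_\ell\|+\Lambda^{5/2}E$. Taking the infimum over the finitely many competitors proves the lemma. ∎

Sum Lemma 6.2 over $\ell\le T$. By (6.1), Proposition 5.2 and Lemma 6.1,

$$
\int_0^T\theta(\lambda)^2\frac{d\lambda}{\lambda}\lesssim1+\Lambda^5\Lambda^7X^2\lesssim\Lambda^{17}.
$$

Letting $T\to\infty$ proves (3.2).

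## 7. Completion of the proofs

**7.1. Proof of Theorem 1.2.** The regular case is complete. In general, the coefficients (1.3) are regular and satisfy (1.2) with the same $\mu,\sigma$. Their operators $\mathcal H_j$ therefore obey all the preceding estimates uniformly.

Fix $v\in L^2_w$ and put $u_j=(1+\mathcal H_j)^{-1}v$. We claim that $(u_j)$ is precompact in $L^2_w$.

Take $G=\{z_0\}$ with $\kappa(z_0)<\infty$. Proposition 4.1 applies to $u_j$ with $T=1$ and $X\lesssim\|v\|$. Let $\Delta$ be centered at $z_0$, of size $L\ge1$. A cube of size $r\le1$ meeting $3\Delta$ has $\rho\lesssim L/r$. Thus (4.4), (4.7) and (2.1) give, for $i<m$,

$$
\|\nabla^i(u_j-\mathcal P_ru_j)\|_{\mu,3\Delta}\le CL^{\gamma/2}r^{1-\gamma/2},\qquad\|\nabla^i\mathcal P_1u_j\|_{\mu,3\Delta}\le CL^{s/2}, \tag{7.1}
$$

with $C$ independent of $j,r,L$. For fixed $r$, the functions $\mathcal P_ru_j$ are bounded in $C^1(3\Delta)$. This proves local precompactness.

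Estimate (7.1) also gives $[u_j]^2_{3\Delta}\le CL^{\gamma-2}$. Apply Lemma 4.2 with $\eta=0$ on $\Delta$ and $\eta=1$ outside $3\Delta$. Since $\mathcal H_ju_j=v-u_j$,

$$
\|\eta u_j\|^2\le\|\eta v\|^2+CL^{\gamma-2}.
$$

The right side tends to zero as $L\to\infty$. This proves the claim.

By separability, a subsequence of $(1+\mathcal H_j)^{-1}$ converges strongly to an operator $\mathcal R$. Let $u=\mathcal Rv$. By (2.3), $\nabla^mu_j\rightharpoonup\nabla^mu$ in $L^2(1/\sigma)$, and $A_j\nabla^mu_j$ is bounded in $L^2(1/\mu)$. Its weak limit is $A\nabla^mu$, as one sees on each set $\{\mu\sigma\le k\}$. Hence

$$
w(u+\partial_tu)+(-1)^m\operatorname{div}^m(A\nabla^mu)=wv
$$

in distributions. In particular, $\mathcal R$ is injective. The inequality $\operatorname{Re}\langle v-u_j,u_j\rangle\ge0$ passes to the limit, so $\mathcal H=\mathcal R^{-1}-1$ is maximal accretive.

For any such limit, Neumann series give strong convergence of $(\tau+\mathcal H_j)^{-1}$ for every $\tau>0$. The integral formula in Lemma 8.2 and dominated convergence then give

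$$
\sqrt{\mathcal H_j}(1+\epsilon\mathcal H_j)^{-1}\to\sqrt{\mathcal H}(1+\epsilon\mathcal H)^{-1}\quad\text{strongly},\qquad\epsilon>0. \tag{7.2}
$$

For $u$ as in (i), we deduce $\|\sqrt{\mathcal H}(1+\epsilon\mathcal H)^{-1}u\|\lesssim\|\kappa^{10}\mathbb Du\|$. Let $\epsilon\to0$. The graph of $\sqrt{\mathcal H}$ is weakly closed, so (i) follows.

For (ii), apply the regular case to $u_j$. By (7.2) and weak lower semicontinuity in $L^2(\kappa^{-18}w)$, the estimate holds for $u=\mathcal Rv$. It extends from the core $\mathcal D(\mathcal H)$ as before. ∎

**7.2. Proof of Theorem 1.1.** Choose $a<q$ with $a>n$ in the elliptic case and $a>3d$ in the parabolic case. Then $s=2d/a$ is admissible. By (1.4) and the maximal theorem,

$$
\kappa\le(\mathcal MK^a)^{2/a},\qquad\kappa^{10}\in L^\infty+L^{q/20}.
$$

Hölder's inequality gives

$$
\|\kappa^{10}F\|_2\le C\|F\|_{L^2\cap L^p},\qquad\|F\|_{L^2+L^{p'}}\le C\|\kappa^{-9}F\|_2.
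$$

If $u\in L^2$ and $\mathbb Du\in L^2\cap L^p$, then $u\in\mathbf E$, by mollification followed by cutoff. In the regular elliptic case this uses $\mathcal E(u)\le\int K|\nabla^mu|^2\le C\|\nabla^mu\|^2_{L^2\cap L^p}$. Theorem 1.2 now applies. ∎

**7.3. Proof of Theorem 1.3.** For $|z|\le3/4$, the coefficients $W+zB$ are regular, share the same space $\mathbf E$, and satisfy (1.2) with $16\mu$ and $4\sigma$. For $F\in L^2(dx)$ and $0<\delta<1$, put

$$
\Phi_F(v)=\int F\cdot\overline{W^{1/2}\nabla^mv},\qquad \mathcal T_zF=\frac1\pi\int_\delta^{1/\delta}\tau^{-1/2}(\tau+\mathcal L_z)^{-1}\Phi_F\,d\tau.
$$

The operator $\mathcal T_z:L^2(dx)\to L^2_w$ is holomorphic in $z$. All bounds below are independent of $\delta$.

We have $\langle\mathcal T_zF,y\rangle=\Phi_F(v)$, where

$$
v=\frac1\pi\int_\delta^{1/\delta}\tau^{-1/2}(\tau+\mathcal L_z^*)^{-1}y\,d\tau .
$$

Lemma 8.2 gives $\|\sqrt{\mathcal L_z^*}v\|\lesssim\|y\|$. Since $W\le\kappa w$, estimate (3.3) yields $\|\mathcal T_z1_{\{\kappa\le\Lambda\}}\|\lesssim\Lambda^9$ for $|z|\le3/4$. For real $z$, self-adjointness gives $\|\mathcal T_z\|\lesssim1$. The two-constants theorem on the upper and lower half-discs now implies

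$$
\|\mathcal T_z1_{\{\kappa\le\Lambda\}}\|\lesssim\Lambda^{C|\operatorname{Im}z|}\qquad(|z|\le\tfrac12), \tag{7.3}
$$

with an absolute constant $C$.

Take $F_z=W^{-1/2}(W+zB)\nabla^mu$. Then $|F_z|\le2|W^{1/2}\nabla^mu|$ and

$$
\mathcal T_zF_z=\frac1\pi\int_\delta^{1/\delta}\tau^{-1/2}\mathcal L_z(\tau+\mathcal L_z)^{-1}u\,d\tau.
$$

We may assume that $\nabla^mu=0$ where $\kappa=\infty$. Let $E_k=\{2^k\le\log e\kappa<2^{k+1}\}$ for $k\ge0$. By (7.3),

$$
\|\mathcal T_z(1_{E_k}F_z)\|\lesssim e^{C2^{k+1}|\operatorname{Im}z|}\,\|1_{E_k}W^{1/2}\nabla^mu\|_2. \tag{7.4}
$$

Summing in $k$ bounds $\|\mathcal T_zF_z\|$ by the right side of (1.5), with $C_0=4C$. Apply $(1+\epsilon\mathcal L_z)^{-1}$, let $\delta\to0$, and then let $\epsilon\to0$. This proves (1.5).

For real $|z|\le1/4$, use (7.4) and Cauchy's estimate on a disc of radius $2^{-k-2}$:

$$
\Big\|\frac d{dz}\mathcal T_z(1_{E_k}F_z)\Big\|\lesssim2^k\|1_{E_k}W^{1/2}\nabla^mu\|_2.
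$$

Sum in $k$, integrate in $z$, and let $\delta\to0$ by the spectral theorem. This gives (1.6). ∎

## 8. Appendix

We used the dyadic Carleson embedding theorem (see [19]) and the following facts of functional calculus (see [15, Chapters 3 and 7]).

**Lemma 8.1.** *Let $\nu$ be a weight. If $c_R\ge0$ and $\sum_{R\subset S}c_R\le B\nu(S)$ for all cubes $S$ of a dyadic grid, then $\sum_Rc_R|(g)_{R,\nu}|^2\le4B\|g\|_\nu^2$.*

**Lemma 8.2.** *Let $\mathcal B$ be maximal accretive on a Hilbert space. Then $\sqrt{\mathcal B}$ is maximal accretive, $(\sqrt{\mathcal B})^*=\sqrt{\mathcal B^*}$, and $\mathcal D(\mathcal B)$ is a core for $\sqrt{\mathcal B}$. On this core,*

$$
\sqrt{\mathcal B}\,y=\frac1\pi\int_0^\infty\tau^{-1/2}\mathcal B(\tau+\mathcal B)^{-1}y\,d\tau.
$$

*With an absolute constant $C$, for all $y$,*

$$
\int_0^\infty\|\sqrt{\tau\mathcal B}\,(1+\tau\mathcal B)^{-1}y\|^2\frac{d\tau}\tau\le C\|y\|^2.
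$$

*Finally, $\|f(\mathcal B)\|\le\sup_{\operatorname{Re}\zeta>0}|f(\zeta)|$ whenever $f$ is holomorphic on a sector of half-angle greater than $\pi/2$ and has power decay at zero and infinity.*
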